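\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}

\title{Beyond butterflies: an Erd\H{o}s--S\'os theorem for all oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It was recently proved that more than $(k-1)n$ arcs in an $n$-vertex digraph force every antidirected tree with $k$ arcs. We remove the hypothesis that the tree is antidirected. For all $n$, $k$ and $\ell$, more than $t_\ell(n)+(k-1)n$ arcs force every oriented tree with $k$ arcs whose directed paths have at most $\ell$ arcs, where $t_\ell(n)$ is the Tur\'an number. The antidirected theorem is the case $\ell=1$. We also prove a structure theorem, sharp for every oriented tree, that implies both the antidirected theorem and its recent analogue for Eulerian digraphs. Finally, for hosts without digons and trees of a given height, we determine the optimal linear term.
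\end{abstract}

\section{Introduction}

According to the Erd\H{o}s--S\'os conjecture, average degree greater than $k-1$ forces a graph to contain all trees with $k$ edges. Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e~\cite{AHLRT} proposed a directed version for \emph{antidirected} trees, which are the oriented trees having no directed path with two arcs. The main theorem of Santos, Stein and Williams~\cite{SSW} confirms it approximately for bounded degree trees in dense digraphs. After GPT-6 Astra proved the Erd\H{o}s--S\'os conjecture, its argument was adapted to give the directed version in full (see also~\cite{Fred}).

\begin{theorem}[Santos, Stein and Williams \cite{SSW}; Riordan and Scott \cite{RS}]\label{thm:anti}
If a digraph on $n$ vertices has more than $(k-1)n$ arcs, then it contains all antidirected trees with $k$ arcs.
\end{theorem}

Mubayi and Verstra\"ete~\cite{MV} presented a proof, also found by GPT-6 Astra, that the same bound forces all oriented trees with $k$ arcs if the host is \emph{Eulerian}, that is, if each vertex has equal in- and out-degree. Riordan and Scott~\cite{RS} determined the extremal digraphs for both theorems.

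What happens if we restrict neither the tree nor the host? Let $t_\ell(n)$ be the number of edges of the complete $\ell$-partite graph on $n$ vertices with classes $V_1,\dots,V_\ell$ of sizes as equal as possible. Directing all its edges from lower to higher classes gives a digraph $\vec T_\ell(n)$ that has no directed path with $\ell$ arcs. So more than $t_\ell(n)$ arcs are needed to force any tree containing such a path. For a fixed tree whose longest directed path has $\ell$ arcs, a theorem of Valadkhan~\cite{Val} shows that $t_\ell(n)+o(n^2)$ arcs suffice in hosts without digons. Exact results are known for special trees such as directed paths~\cite{ZL} and stars~\cite{GHS}. Our main result covers all trees and all hosts: it is enough to add the bound of Theorem~\ref{thm:anti} to the Tur\'an number.

\begin{theorem}\label{thm:main}
Let $T$ be an oriented tree with $k$ arcs in which every directed path has at most $\ell$ arcs. Every digraph $D$ on $n$ vertices with
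\[
e(D)>t_\ell(n)+(k-1)n
\]
contains a copy of $T$.
\end{theorem}

Since $t_1(n)=0$, the case $\ell=1$ is Theorem~\ref{thm:anti}. No relation between $n$, $k$, $\ell$ and the maximum degree of $T$ is required.

Our second result describes the digraphs that avoid a given tree. An oriented tree $T$ has a unique \emph{level function} $f:V(T)\to\mathbb Z$ with minimum $0$ such that $f(y)=f(x)+1$ for every arc $xy$. The maximum of $f$ is the \emph{height} of $T$. The trees of height one are the antidirected ones.

\begin{theorem}\label{thm:partition}
Let $T$ be an oriented tree with $k$ arcs and height $h$, and let $D$ be a digraph on $n$ vertices with no copy of $T$. Then there is a map $\pi:V(D)\to\{1,\dots,h\}$ such that
\begin{equation}\label{eq:partition}
\sum_{uv\in E(D)}\max\{0,\,1+\pi(u)-\pi(v)\}\le (k-1)n .
\end{equation}
In particular, one can delete at most $(k-1)n$ arcs from $D$ so that no directed walk with $h$ arcs remains.
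\end{theorem}

The bound \eqref{eq:partition} is sharp for every $T$. Indeed, a disjoint union of complete digraphs on $k$ vertices avoids $T$ and has $(k-1)n/2$ digons, each contributing at least $2$ to the sum. In Section~\ref{sec:app} we deduce that $T$ is forced by
\[
e(D)>(k-1)n+\frac{h-1}{2}\sum_{v\in V(D)}\bigl|\deg^+(v)-\deg^-(v)\bigr| .
\]
This contains both Theorem~\ref{thm:anti} and the Eulerian theorem, and both coefficients are optimal for every tree.

A linear term is also necessary in Theorem~\ref{thm:main}. The \emph{broom} $B_{k,\ell}$ consists of a directed path $x_0\dots x_\ell$ and $k-\ell$ further out-neighbours of $x_{\ell-1}$. It has height $\ell$. For large $n$, take $\vec T_\ell(n)$ with $|V_\ell|=\lceil n/\ell\rceil$, and place on $V_\ell$ the $(k-\ell)$th power of a directed cycle. The result has no digons and has
\begin{equation}\label{eq:broom}
t_\ell(n)+(k-\ell)\lceil n/\ell\rceil
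\end{equation}
arcs. It avoids $B_{k,\ell}$, because the vertices of $V_\ell$ have out-degree only $k-\ell$, and no directed path with $\ell-1$ arcs ends outside $V_\ell$. For $\ell\ge2$ we do not know the best coefficient of $n$ in Theorem~\ref{thm:main}; it lies between $(k-\ell)/\ell$ and $k-1$. Our third result shows that the lower value is correct if digons are forbidden and trees are classified by height.

\begin{theorem}\label{thm:oriented}
For all $k\ge h\ge1$ there is a constant $C$ such that every oriented graph on $n$ vertices with more than
\[
t_h(n)+\frac{k-h}{h}\,n+Cn^{3/4}
\]
arcs contains every oriented tree with $k$ arcs and height $h$.
\end{theorem}

By \eqref{eq:broom}, the coefficient $(k-h)/h$ is optimal for all $k$ and $h$. For stars of height two the exact threshold was found by Gerbner, Hu and Sun~\cite{GHS}.

\subsection{Discussion of the methods}

The two lemmas in Section~\ref{sec:random} belong to the permutation method of GPT-6 Astra, and we follow its presentations in \cite{MV,RS}. The splitting of a pivotal probability into two parts in Section~\ref{sec:cover} comes from the proof for directed paths in~\cite{MV}. Our contribution there is to show that, in an arbitrary digraph, the method yields a fractional cover of all homomorphisms from the tree. The symmetrisation in Section~\ref{sec:main} goes back to Zykov and to Motzkin and Straus, and has been applied to fractional clique covers and packings in \cite{BHKNW,BW}. Lemma~\ref{lem:tight} adapts GPT-6 Astra's proof of Kalai's conjecture on tight trees. See Frederickson~\cite{Fred}, who also gives a version for hypergraphs with ordered edges. We prove all the forms that we use.

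\section{Preliminaries}

\subsection{Notation}

Digraphs are finite and have no loops or parallel arcs. A \emph{digon} is a pair of opposite arcs, and an \emph{oriented graph} is a digraph without digons. The trees to be embedded have at least one arc. A \emph{homomorphism} $\varphi:T\to D$ is a map $V(T)\to V(D)$ that sends every arc $e=xy$ to an arc $\varphi(e)=\varphi(x)\varphi(y)$. An \emph{embedding} is an injective homomorphism, and $D$ is \emph{$T$-free} if there is no embedding of $T$ in $D$. In a rooted tree, parents, children and descendants refer to the underlying undirected tree, and each vertex is a descendant of itself.

\subsection{Short sketch}

A \emph{$T$-cover} of $D$ is a family of functions $c_e:E(D)\to[0,\infty)$, one for each $e\in E(T)$, such that
\begin{equation}\label{eq:cover}
\sum_{e\in E(T)}c_e(\varphi(e))\ge1\qquad\text{for every homomorphism }\varphi:T\to D.
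\end{equation}
We write $c(a)=\sum_{e}c_e(a)$, and call $\sum_{a\in E(D)}c(a)$ the \emph{cost} of the cover. Our starting point is the following.

\begin{proposition}\label{prop:cover}
If $T$ is an oriented tree with $k$ arcs, then every $T$-free digraph on $n$ vertices has a $T$-cover of cost at most $(k-1)n$.
\end{proposition}

The advantage of a cover is that it involves only homomorphisms, so it survives the duplication of vertices, whereas $T$-freeness does not. For Theorem~\ref{thm:main} we use this to pass to a weighted transitive tournament, where we bound the cost from below by exhibiting many well spread homomorphisms. For Theorem~\ref{thm:partition} we round the cover at a random threshold. The resulting partition allows us to count directed paths precisely enough to prove Theorem~\ref{thm:oriented}.

\subsection{Random orderings}\label{sec:random}

Let $U$ be a finite set. Add a new symbol $*$, order $U\cup\{*\}$ uniformly at random, and let $R_U$ be the set of elements preceding $*$. Equivalently, $R_U$ is a prefix of a uniformly random ordering of $U$, whose length is independent and uniform in $\{0,\dots,|U|\}$.

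A family $\cF$ of subsets of $U$ is \emph{increasing} if it is closed under taking supersets in $U$. For such a family, put
\[
q(\cF)=\mathbb P(R_U\notin\cF).
\]
The empty family has $q=1$, and enlarging a family cannot increase $q$. For $u\in U$ we define two increasing families on the ground set $U\setminus\{u\}$ by
\[
\cF-u=\{X\subseteq U\setminus\{u\}:X\in\cF\},\qquad
\cF/u=\{X\subseteq U\setminus\{u\}:X\cup\{u\}\in\cF\}.
\]

\begin{lemma}\label{lem:pivot}
Let $\cF$ be an increasing family on $U$. Then $q(\cF/u)\le q(\cF)\le q(\cF-u)$ for all $u\in U$, and
\[
\sum_{u\in U}\bigl(q(\cF-u)-q(\cF/u)\bigr)\le1 .
\]
\end{lemma}

\begin{proof}
The first claim holds because $R_U\setminus\{u\}$ is distributed as $R_{U\setminus\{u\}}$ and $R_U\setminus\{u\}\subseteq R_U\subseteq R_U\cup\{u\}$. For the second, order $U$ uniformly at random. The set of elements preceding $u$ is distributed as $R_{U\setminus\{u\}}$. So the term of $u$ is the probability that this set is not in $\cF$, but enters $\cF$ when $u$ is added. In each ordering this happens for at most one $u$.
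\end{proof}

\begin{lemma}\label{lem:glue}
Let $r\ge0$, and let $\cA_1,\dots,\cA_r,\cC$ be increasing families on $U$. Suppose that $X_1\cup\dots\cup X_r\in\cC$ whenever the sets $X_i\in\cA_i$ are pairwise disjoint. Then $q(\cC)\le\sum_{i=1}^r q(\cA_i)$.
\end{lemma}

\begin{proof}
The cases $r\le1$ are immediate. By induction, applied to the family of sets containing disjoint members of $\cA_2,\dots,\cA_r$, it suffices to treat $r=2$. We may assume that $\cA_1$ is nonempty. Let $m=|U|$. For an ordering $\sigma$ of $U$, let $N_\cF(\sigma)$ count those of its $m+1$ prefixes that are not in $\cF$, so that $q(\cF)=\mathbb E N_\cF/(m+1)$.

Put $a=N_{\cA_1}(\sigma)$ and $b=N_{\cA_2}(\bar\sigma)$, where $\bar\sigma$ is the reverse of $\sigma$. Obtain $\sigma'$ from $\sigma$ by keeping the first $a$ elements and reversing the rest. The shortest prefix in $\cA_1$ is unchanged, so $\sigma\mapsto\sigma'$ is an involution. If $a+b\le m$, then the first $a$ and the last $b$ elements of $\sigma$ form disjoint members of $\cA_1$ and $\cA_2$, and their union is a prefix of $\sigma'$. Hence $N_\cC(\sigma')\le a+b$. This is also true if $a+b>m$. Averaging over $\sigma$ proves the lemma.
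\end{proof}

\section{Proof of Proposition~\ref{prop:cover}}\label{sec:cover}

\textbf{Step 0 (Setting up).}
Let $D$ be $T$-free, with vertex set $V$ of size $n$. Root $T$ at a leaf $\rho$, let $\rho'$ be its neighbour, and let $Y=V(T)\setminus\{\rho,\rho'\}$, so that $|Y|=k-1$. For $y\ne\rho$, let $y^-$ be the parent of $y$, let $e_y$ be the arc between $y^-$ and $y$, and let $T_y$ be the subtree formed by the descendants of $y$. For $v\in V$, define two increasing families on $V\setminus\{v\}$:
\begin{itemize}
\item $X\in\cA_y(v)$ if $T_y$ embeds in $D[X\cup\{v\}]$ with $y$ mapped to $v$;
\item $X\in\cB_y(v)$ if $T_y+e_y$ embeds in $D[X\cup\{v\}]$ with $y^-$ mapped to $v$.
\end{itemize}

\textbf{Step 1 (Defining the cover).}
For $y\in Y$ and distinct $u,v\in V$, put
\[
\alpha_y(v,u)=q(\cB_y(v))-q(\cB_y(v)/u),\qquad
\beta_y(v,u)=q(\cB_y(v)-u)-q(\cB_y(v)),
\]
and set $\alpha_{\rho'}=0$. By Lemma~\ref{lem:pivot} these numbers are nonnegative, and
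\begin{equation}\label{eq:budget}
\sum_{u\ne v}\bigl(\alpha_y(v,u)+\beta_y(v,u)\bigr)\le1\qquad\text{for all }y\in Y,\ v\in V.
\end{equation}
Given $x\ne\rho$ and $a\in E(D)$, name the ends of $a$ as $v$ and $u$ in such a way that $x^-\mapsto v$, $x\mapsto u$ sends $e_x$ to $a$. Define
\[
c_{e_x}(a)=\alpha_x(v,u)+\sum_{y:\,y^-=x}\beta_y(u,v).
\]
For fixed $x$, different arcs $a$ give different ordered pairs $(v,u)$. So each term of \eqref{eq:budget} is used at most once, and the total cost is at most $|Y|n=(k-1)n$.

\textbf{Step 2 (Checking the cover).}
Fix a homomorphism $\varphi:T\to D$. For $x\ne\rho$ we have $\varphi(x)\ne\varphi(x^-)$, as $D$ has no loops, and we put
\[
Q(x)=q\bigl(\cA_x(\varphi(x))-\varphi(x^-)\bigr).
\]
An embedding of $T_{\rho'}$ that sends $\rho'$ to $\varphi(\rho')$ and avoids $\varphi(\rho)$ would extend to an embedding of $T$. Thus the family defining $Q(\rho')$ is empty, and $Q(\rho')=1$.

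Let $x\ne\rho$, and write $v=\varphi(x)$ and $w=\varphi(x^-)$. Embeddings of the branches at $x$ that meet only in $v$ combine into an embedding of $T_x$. Hence Lemma~\ref{lem:glue}, on the ground set $V\setminus\{v,w\}$, gives
\[
Q(x)\le\sum_{y:\,y^-=x}q(\cB_y(v)-w).
\]
Consider a child $y$ of $x$, and let $u=\varphi(y)$; possibly $u=w$. The arc $\varphi(e_y)$ joins $v$ and $u$ in the direction prescribed by $e_y$, so $\cA_y(u)-v\subseteq\cB_y(v)/u$. Therefore
\[
q(\cB_y(v)-w)=q(\cB_y(v)/u)+\alpha_y(v,u)+\beta_y(v,w)\le Q(y)+\alpha_y(v,u)+\beta_y(v,w).
\]
We combine the last two displays and sum over all $x\ne\rho$. The terms $Q(y)$ with $y\in Y$ cancel, leaving
\[
1=Q(\rho')\le\sum_{x\ne\rho}\ \sum_{y:\,y^-=x}\Bigl(\alpha_y(\varphi(x),\varphi(y))+\beta_y(\varphi(x),\varphi(x^-))\Bigr)=\sum_{e\in E(T)}c_e(\varphi(e)).
\]
This is \eqref{eq:cover}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

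By Proposition~\ref{prop:cover}, it suffices to show that every $T$-cover $(c_e)$ of an $n$-vertex digraph $D$ has cost at least $e(D)-t_\ell(n)$.

\textbf{Step 1 (Symmetrising).}
For distinct $u,v\in V(D)$, let $g(u,v)$ be the sum of $1-c(a)$ over the arcs $a$ of $D$ between $u$ and $v$, in either direction. For a vector $\mathbf n=(n_v)_{v\in V(D)}$ of nonnegative integers with sum $n$, put
\[
F(\mathbf n)=\sum_{\{u,v\}}g(u,v)\,n_un_v .
\]
At the all-ones vector, $F$ equals $e(D)$ minus the cost. So we have to prove that $\max F\le t_\ell(n)$.

Choose a maximiser $\mathbf n$ whose support $S$ is as small as possible. Then $g(u,v)>0$ for all distinct $u,v\in S$. Otherwise, replacing $(n_u,n_v)$ by $(n_u+\delta,n_v-\delta)$ would make $F$ a convex function of $\delta$, and one of $\delta=-n_u$ and $\delta=n_v$ would give a maximiser with smaller support. In particular, any two vertices of $S$ are adjacent.

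Suppose that $D[S]$ has a directed cycle $K$ of length $j\in\{2,3\}$. Reducing the level function of $T$ modulo $j$ and rotating gives $j$ homomorphisms $T\to K$, under which each arc of $T$ is sent once to each arc of $K$. Summing \eqref{eq:cover} over them yields $\sum_{a\in E(K)}c(a)\ge j$. For $j=2$ this contradicts $g>0$. So $D[S]$ is a tournament, each of its arcs has $c(a)<1$, and $j=3$ is impossible as well.

Thus $D[S]$ is a transitive tournament. We identify $S$ with $\{1,\dots,r\}$ so that its arcs are the pairs $ij$ with $i<j$. It remains to show that
\begin{equation}\label{eq:goal}
\sum_{i<j}c(ij)\,n_in_j\ \ge\ \sum_{i<j}n_in_j-t_\ell(n).
\end{equation}

\textbf{Step 2 (Finding many increasing sequences).}
For each integer $d\ge1$, let $\omega_d$ be the word consisting of $\min\{n_1,d\}$ copies of the letter $1$, then $\min\{n_2,d\}$ copies of the letter $2$, and so on up to $r$. Let $N_d$ be its length. For each pair $(d,p)$ with $1\le p\le N_d-\ell d$, read the letters of $\omega_d$ in positions
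\[
p,\ p+d,\ \dots,\ p+\ell d .
\]
Every block of equal letters has length at most $d$, so we obtain a strictly increasing sequence $(i_0,\dots,i_\ell)$. Let $\cS$ be the multiset of all these sequences.

We have $n-N_d=\sum_i\max\{0,n_i-d\}$, and hence $\sum_{d\ge1}(n-N_d)=\sum_i\binom{n_i}{2}$. Moreover, $\sum_{d=1}^{\lfloor n/\ell\rfloor}(n-\ell d)$ counts the pairs in $\{1,\dots,n\}$ that are congruent modulo $\ell$, so it equals $\binom n2-t_\ell(n)$. Consequently,
\begin{equation}\label{eq:many}
|\cS|\ge\sum_{d=1}^{\lfloor n/\ell\rfloor}(N_d-\ell d)\ge\binom n2-t_\ell(n)-\sum_i\binom{n_i}2=\sum_{i<j}n_in_j-t_\ell(n).
\end{equation}

\textbf{Step 3 (The sequences are well spread).}
Fix $0\le a<b\le\ell$ and $1\le i<j\le r$. We claim that
\begin{equation}\label{eq:spread}
\text{at most $n_in_j$ members of $\cS$ have $i_a=i$ and $i_b=j$.}
\end{equation}
Let $(d,p)$ give such a member. Say that position $p+ad$ is the $y$th position from the right in the block of $i$, and that $p+bd$ is the $z$th position from the left in the block of $j$. Then $1\le y\le n_i$ and $1\le z\le n_j$, and
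\[
(b-a)d=y-1+L(d)+z,\qquad\text{where }L(d)=\sum_{i<m<j}\min\{n_m,d\}.
\]
It is enough to show that $(y,z)$ determines $(d,p)$. As $d$ and $y$ determine $p$, suppose that two values $d<d'$ give the same pair $(y,z)$. Then
\[
L(d')-L(d)=(b-a)(d'-d).
\]
If $i<m<j$ and $n_m>d$, then the block of $m$ in $\omega_d$ has length exactly $d$. It therefore contains one of the $b-a-1$ positions $p+(a+1)d,\dots,p+(b-1)d$. So there are at most $b-a-1$ such letters $m$. Only these contribute to $L(d')-L(d)$, and each contributes at most $d'-d$. This contradiction proves \eqref{eq:spread}.

\textbf{Step 4 (Bounding the cost).}
For $x\in V(T)$, let $\lambda(x)\in\{0,\dots,\ell\}$ be the number of arcs in a longest directed path of $T$ ending at $x$. Then $\lambda(x)<\lambda(y)$ for every arc $xy$. So each $(i_0,\dots,i_\ell)\in\cS$ defines a homomorphism $x\mapsto i_{\lambda(x)}$ from $T$ to $D[S]$. By \eqref{eq:spread}, at most $n_in_j$ of these send a given arc of $T$ to $ij$. Summing \eqref{eq:cover} over $\cS$ gives
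\[
|\cS|\le\sum_{e\in E(T)}\sum_{i<j}c_e(ij)\,n_in_j=\sum_{i<j}c(ij)\,n_in_j .
\]
Together with \eqref{eq:many}, this proves \eqref{eq:goal} and the theorem. \qed

\section{Proof of Theorem~\ref{thm:partition}}

We use the standard rounding of a fractional cut by distances.

\textbf{Step 1 (Distances).}
Take the cover given by Proposition~\ref{prop:cover}. For $1\le j\le h$, let $c_j$ be the sum of the functions $c_e$ over the arcs $e$ of $T$ from level $j-1$ to level $j$. Give a directed walk $z_0\dots z_j$ in $D$, with $j\le h$, the weight $\sum_{i=1}^jc_i(z_{i-1}z_i)$. If $j=h$, then $x\mapsto z_{f(x)}$ is a homomorphism $T\to D$, so the weight is at least $1$.

Let $\delta_j(v)$ be the minimum of $1$ and the weights of all directed walks with $j$ arcs that end at $v$. Then $\delta_0(v)=0$ and $\delta_h(v)=1$ for all $v$, and
\begin{equation}\label{eq:dist}
\delta_j(v)\le\delta_{j-1}(u)+c_j(uv)\qquad\text{for all }uv\in E(D),\ 1\le j\le h.
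\end{equation}

\textbf{Step 2 (Rounding).}
Choose $\theta\in[0,1)$ uniformly at random, and let $\pi(v)$ be the number of $j\in\{0,\dots,h\}$ with $\delta_j(v)\le\theta$. The index $0$ is always counted and the index $h$ never is. So $1\le\pi(v)\le h$, and for every arc $uv$,
\[
1+\pi(u)-\pi(v)=\sum_{j=1}^h\bigl(\mathbf 1[\delta_{j-1}(u)\le\theta]-\mathbf 1[\delta_j(v)\le\theta]\bigr)\le\sum_{j=1}^h\mathbf 1[\delta_{j-1}(u)\le\theta<\delta_j(v)].
\]
The right-hand side is nonnegative, and by \eqref{eq:dist} its expectation is at most $c(uv)$. Summing over the arcs shows that \eqref{eq:partition} holds for some $\theta$.

Finally, each arc $uv$ with $\pi(u)\ge\pi(v)$ contributes at least $1$ to \eqref{eq:partition}. Once these arcs are deleted, $\pi$ increases strictly along every directed walk, so no such walk has $h$ arcs. \qed

\section{Applications}\label{sec:app}

\subsection{Digraphs that are not Eulerian}

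The \emph{imbalance} of a digraph $D$ is $b(D)=\frac12\sum_v|\deg^+(v)-\deg^-(v)|$.

\begin{corollary}\label{cor:imbalance}
Let $T$ be an oriented tree with $k$ arcs and height $h$. Every digraph $D$ on $n$ vertices with $e(D)>(k-1)n+(h-1)b(D)$ contains a copy of $T$.
\end{corollary}

\begin{proof}
Suppose that $D$ is $T$-free, and take $\pi$ from Theorem~\ref{thm:partition}. The numbers $\deg^+(v)-\deg^-(v)$ sum to $0$, and the negative ones sum to $-b(D)$. Since $0\le\pi(v)-1\le h-1$, we get
\begin{align*}
(k-1)n&\ge\sum_{uv\in E(D)}\bigl(1+\pi(u)-\pi(v)\bigr)\\
&=e(D)+\sum_v(\pi(v)-1)\bigl(\deg^+(v)-\deg^-(v)\bigr)\ \ge\ e(D)-(h-1)b(D).\qedhere
\end{align*}
\end{proof}

The case $h=1$ is Theorem~\ref{thm:anti}, and the case $b(D)=0$ is the Eulerian theorem of~\cite{MV}. Neither coefficient can be lowered for any tree $T$. For $k-1$, consider disjoint complete digraphs on $k$ vertices. For $h-1$, with $h\ge2$, take disjoint sets $V_1,\dots,V_h$ of size $m$ and all arcs from $V_i$ to $V_{i+1}$ for $1\le i<h$. This digraph contains only trees of height less than $h$. It has $hm$ vertices, $(h-1)m^2$ arcs and imbalance $m^2$, and $m$ can be arbitrarily large.

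\subsection{Stability}

Given an ordered partition $V_1,\dots,V_h$ of $V(D)$, call an ordered pair $uv$ \emph{forward} if $u\in V_i$ and $v\in V_j$ for some $i<j$. A forward pair is \emph{missing} if it is not an arc of $D$.

\begin{corollary}\label{cor:stability}
Let $T$ be an oriented tree with $k$ arcs and height $h$, and let $D$ be a $T$-free digraph with $n$ vertices and at least $t_h(n)-m$ arcs. Then $V(D)$ has an ordered partition into $h$ possibly empty sets for which at most $(k-1)n$ arcs are not forward and at most $m+(k-1)n$ forward pairs are missing.
\end{corollary}

\begin{proof}
Take $V_i=\pi^{-1}(i)$, with $\pi$ from Theorem~\ref{thm:partition}. At most $(k-1)n$ arcs are not forward. So at least $t_h(n)-m-(k-1)n$ of the at most $t_h(n)$ forward pairs are arcs.
\end{proof}

\section{The optimal linear term in oriented graphs}

We regard a directed path with $h$ arcs as a sequence $z=(z_0,\dots,z_h)$ of distinct vertices. Let $z^{(i)}$ be the sequence obtained by deleting $z_i$. For a set $H$ of such paths, put $\partial_iH=\{z^{(i)}:z\in H\}$.

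\begin{lemma}\label{lem:tight}
Let $T$ be an oriented tree with $k$ arcs and height $h$. If $H$ is a set of directed paths with $h$ arcs in a $T$-free digraph $D$, then $|H|\le(k-h)\max_i|\partial_iH|$.
\end{lemma}

\begin{proof}
Root $T$ at any vertex $\rho$. For $0\le i\le h$, choose a vertex $r_i$ of level $i$ as close to $\rho$ as possible. Call these vertices \emph{old}, and the other $k-h$ vertices \emph{new}. For $x\in V(T)$, let $S_x$ be the sequence whose $i$th entry, for $0\le i\le h$, is the last vertex of level $i$ on the path from $\rho$ to $x$, or $r_i$ if there is no such vertex.

Let $y$ be a child of $x$. If $y$ is old, then $S_y=S_x$. If $y$ is new, then $S_y$ arises from $S_x$ by replacing the entry with index $f(y)$ by $y$. In both cases $x$ and $y$ are the entries of $S_y$ with indices $f(x)$ and $f(y)$. Hence an injection $V(T)\to V(D)$ that sends every $S_x$ to a member of $H$ is an embedding of $T$.

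Let $N_x$ be the set of new descendants of $x$ other than $x$. For $z\in H$, define an increasing family $\cA_x(z)$ on the set of vertices outside $z$ as follows. A set $X$ belongs to $\cA_x(z)$ if the map $S_x\mapsto z$ can be extended, by an injection $N_x\to X$, so that $S_y$ is sent to a member of $H$ for every descendant $y$ of $x$. As $D$ is $T$-free, $\cA_\rho(z)$ is empty.

For a new vertex $y$ of level $i$ and for $z'\in\partial_iH$, define an increasing family $\cB_y(z')$ on the set of vertices outside $z'$. A set $X$ belongs to $\cB_y(z')$ if there is $\tilde z\in H$ with $\tilde z^{(i)}=z'$, $\tilde z_i\in X$ and $X\setminus\{\tilde z_i\}\in\cA_y(\tilde z)$. For $z\in H$, put
\[
p_y(z)=q\bigl(\cB_y(z^{(i)})-z_i\bigr)-q\bigl(\cB_y(z^{(i)})/z_i\bigr).
\]
Applying Lemma~\ref{lem:pivot} once for each $z'\in\partial_iH$ gives
\begin{equation}\label{eq:shadow}
\sum_{z\in H}p_y(z)\le|\partial_iH|.
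\end{equation}

Fix $z\in H$ and $x\in V(T)$. For a child $y$ of $x$, let $\cC_y=\cA_y(z)$ if $y$ is old, and let $\cC_y=\cB_y(z^{(i)})-z_i$ if $y$ is new and has level $i$. A union of disjoint members of the families $\cC_y$, one for each child, lies in $\cA_x(z)$. So Lemma~\ref{lem:glue} gives $q(\cA_x(z))\le\sum_yq(\cC_y)$. If $y$ is new, then taking $\tilde z=z$ shows that $\cA_y(z)\subseteq\cB_y(z^{(i)})/z_i$, and thus $q(\cC_y)\le q(\cA_y(z))+p_y(z)$. Summing over all $x$ and cancelling, we obtain
\[
1=q(\cA_\rho(z))\le\sum_{y\text{ new}}p_y(z).
\]
Now sum over $z\in H$ and use \eqref{eq:shadow}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
\textbf{Step 0 (Setting up).}
Let $T$ have $k$ arcs and height $h$, and let $D$ be a $T$-free oriented graph on $n$ vertices. By Theorem~\ref{thm:anti} we may assume that $h\ge2$. We may also assume that $n$ is large and that $e(D)\ge t_h(n)$. Implicit constants depend only on $k$. Recall that $t_h(n)=\frac{h-1}{2h}n^2+O(1)$.

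\textbf{Step 1 (Preparing the host digraph).}
Take the partition $V_1,\dots,V_h$ given by Corollary~\ref{cor:stability} with $m=0$. Call a pair of vertices \emph{bad} if it forms a non-forward arc or a missing forward pair. There are at most $2kn$ bad pairs. Counting forward arcs gives
\[
t_h(n)-kn\le\sum_{i<j}|V_i||V_j|=\frac{h-1}{2h}n^2-\frac12\sum_i\Bigl(|V_i|-\frac nh\Bigr)^2,
\]
so $|V_i|=n/h+O(n^{1/2})$. Let $W$ be the set of vertices lying in more than $n^{3/4}$ bad pairs, and let $U_i=V_i\setminus W$. Then $|W|=O(n^{1/4})$ and $|U_i|=(1+O(n^{-1/2}))n/h$.

Let $m_1=O(n)$ be the number of arcs inside the sets $U_i$. Let $m_2=O(n^{5/4})$ be the number of arcs with exactly one end in $W$. Since $D$ has no digons,
\begin{equation}\label{eq:nodigons}
e(D)\le\frac{h-1}{2h}(n-|W|)^2+m_1+m_2+|W|^2= t_h(n)+M+O(n^{1/2}),
\end{equation}
where $M=m_1+m_2-\frac{h-1}{h}n|W|$. It remains to show that $M\le(k-h)n/h+O(n^{3/4})$.

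\textbf{Step 2 (Counting directed paths).}
A \emph{transversal} is a sequence $(v_1,\dots,v_h)\in U_1\times\dots\times U_h$. There are $P=\prod_i|U_i|$ transversals, and all but $O(P/n)$ of them are directed paths. Let $H$ be the set of directed paths that arise from a transversal by inserting either
\begin{itemize}
\item[(a)] a vertex of some $U_j$ directly after $v_j$, or
\item[(b)] a vertex of $W$ in any of the $h+1$ possible places.
\end{itemize}

Consider an arc inside $U_j$, and choose a random vertex from each other set $U_i$. No vertex outside $W$ lies in more than $n^{3/4}$ bad pairs, so the resulting sequence is a directed path with probability $1-O(n^{-1/4})$. Hence the number of paths of type (a) is at least
\[
\frac{hP}{n}\bigl(m_1-O(n^{3/4})\bigr).
\]

For $w\in W$ and a transversal $\mathbf v$, let $a(w,\mathbf v)$ be the number of arcs between $w$ and the entries of $\mathbf v$. Suppose that $\mathbf v$ is a directed path. Each of the $2h$ possible arcs between $w$ and $\mathbf v$ is needed for exactly one of the $h+1$ places. So $w$ can be inserted in at least
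\[
h+1-\bigl(2h-a(w,\mathbf v)\bigr)=a(w,\mathbf v)-(h-1)
\]
places. We sum the last expression over all $w\in W$ and all transversals. An arc between $W$ and $U_i$ is counted $P/|U_i|$ times, and the transversals that are not directed paths contribute $O(|W|P/n)$. Thus the number of paths of type (b) is at least
\[
\frac{hP}{n}\bigl(m_2-O(n^{3/4})\bigr)-(h-1)|W|P .
\]
Altogether, $|H|\ge\frac{hP}{n}\bigl(M-O(n^{3/4})\bigr)$.

\textbf{Step 3 (Applying Lemma~\ref{lem:tight}).}
Each member of $\partial_iH$ is a transversal, or contains a vertex of $W$, or contains both ends of an arc inside some $U_j$. Therefore
\[
|\partial_iH|\le P+O(|W|n^{h-1})+O(m_1n^{h-2})=\bigl(1+O(n^{-3/4})\bigr)P .
\]
Lemma~\ref{lem:tight} now gives $M\le(k-h)n/h+O(n^{3/4})$, as required.
\end{proof}

The absence of digons was used only in \eqref{eq:nodigons}. We have not been able to remove this hypothesis, or to replace the height by the length of a longest directed path, without increasing the linear term. We expect that both are possible, so that brooms are asymptotically the hardest trees to force.

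\begin{conjecture}
Let $T$ be a fixed oriented tree with $k$ arcs whose longest directed path has $\ell$ arcs. Every $T$-free digraph on $n$ vertices has at most $t_\ell(n)+\frac{k-\ell}{\ell}n+o(n)$ arcs.
\end{conjecture}

\end{document}
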